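\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbf{L}}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Resonant recoil of the $\phi^4$ kink in the CCM approach with radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave of small amplitude $A$ and frequency close to twice that of the shape mode excites the $\phi^4$ kink parametrically. We eliminate the radiation modes in this regime and obtain a closed system for the shape amplitude and the position, with explicit coefficients. We prove, without symmetry assumptions, that it approximates the field theory for times of order $1/A$ with relative error $\mathcal{O}(A^{1/4})$. The instability is stopped by the recoil of the kink. An initial wobble equal to an arbitrarily small multiple of $\sqrt A$ suffices to send the kink away from the source with a velocity linear in $A$, which we bound from both sides. We also show that a suitably chirped wave is totally reflected at leading order.
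\end{abstract}

\section{Introduction}

The $\phi^4$ kink is the standard example of a topological soliton that can move, vibrate and radiate. The Collective Coordinate Method (CCM) keeps the first two of these channels. Radiation is harder to include because it involves a continuum of modes. Its effect on a freely wobbling kink is well understood: Manton and Merabet \cite{MM} obtained the decay law of the shape mode, and Barashenkov and Oxtoby derived equations for its complex amplitude, also under spatially uniform driving \cite{BO,OB}.

Less is known when the kink is hit by a wave of small amplitude $A$. The linearised kink is reflectionless, and perturbation theory gives a force of order $A^4$ directed towards the source \cite{Rom1,FLR}. This expansion fails at twice the frequency of the shape mode. For a standing wave, Roma\'nczukiewicz \cite{Rom2} derived an equation of Mathieu type and left open how to add the radiative damping. For a travelling wave, Forg\'acs, Luk\'acs and Roma\'nczukiewicz \cite{FLR} observed the resonance numerically, and suggested that re-emission by the shape mode acts as a reflection. Related resonances have recently been studied in quantum kink-meson scattering \cite{OgB,BE} and, with the Doppler shift included, on a lattice \cite{Saad}.

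The closest work to ours is that of Navarro-Obreg\'on, Nieto and Queiruga \cite{NNQ}, who promoted the scattering modes to collective coordinates in a cubic effective Lagrangian. They identified the Mathieu instability, solved for the shape mode away from it, and found no net momentum transfer at order $A^3$. Inside the unstable band their system has to be discretised and integrated numerically, and there is no estimate of its error.

The rigorous literature does not cover this process either. The results of \cite{KMM,DM} concern odd perturbations, for which the kink cannot move. The theorem of \cite{CLY} on moving kinks with an internal mode excludes a resonance at the threshold of the continuum, and the $\phi^4$ kink has one.

Our purpose is to solve the resonant problem at leading order. The shape mode reaches an amplitude $\sqrt A$ in a time $1/A$. Pumping, damping, anharmonicity and recoil are then all of the same size. We derive the closed system that couples them and prove that it approximates the field theory (Theorem \ref{th1}). We then determine its global behaviour (Theorem \ref{th2}). The force turns out to be of order $A^2$, and the kink leaves with a velocity of order $A$, away from the source. To our knowledge, the system, its justification and this recoil law are new.

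Sec. \ref{model} fixes the coordinates. The effective model is derived in Sec. \ref{effective}, and it is applied to a monochromatic wave in Sec. \ref{recoil} and to a chirped wave in Sec. \ref{mirror}. We conclude in Sec. \ref{conclusions}. Two appendices contain the evaluation of the coefficients and the proof of the error estimate.

\section{The model and the collective coordinates}\label{model}

We consider the field equation
\begin{equation}\label{field}
\phi_{tt}-\phi_{xx}+2\phi(\phi^2-1)=0
\end{equation}
and the kink $H=\tanh x$, of mass $M=\int H'^2=4/3$. The linearised operator $L=-\partial^2+4-6\sech^2x$ has the zero mode $H'$ and the modes
\begin{equation}
\eta_s=\sqrt{\tfrac32}\,\tanh x\,\sech x,\qquad
\eta_q=\frac{3H^2-q^2-1-3iqH}{\sqrt{(q^2+1)(q^2+4)}}\,e^{iqx},
\end{equation}
of frequencies $\omega=\sqrt3$ and $\omega_q=\sqrt{q^2+4}$. A wave of frequency $2\omega$ has wave number $k=2\sqrt2$ and group velocity $v_g=k/2\omega$.

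We write $\langle f,g\rangle=\int fg$, without conjugation. The projector onto the complement of $H'$ is $\Pi$, and the projector onto the continuum is $P_c$. For a pair $f=(f_1,f_2)$ of functions of $y$ we use the norms
\begin{equation}
\|f\|^2=\|f_1\|_{H^1}^2+\|f_2\|_{L^2}^2,\qquad \|f\|_\pm=\|(\cosh(y/4))^{\pm1}f\|.
\end{equation}

Following \cite{CL,Tom}, we define the position $a(t)$ of the kink by
\begin{equation}
\phi=H(y)+u(y,t),\quad \phi_t=-p(t)H'(y)+v(y,t),\quad y=x-a(t),\quad \langle u,H'\rangle=\langle v,H'\rangle=0 .
\end{equation}
Set $V=\dot a$ and $m=1+\langle H',u_y\rangle/M$. Differentiating the constraint on $u$ gives $p=mV$, and (\ref{field}) becomes
\begin{align}
u_t&=v+V\Pi u_y, &
v_t&=-Lu-\Pi(6Hu^2+2u^3)+V\Pi v_y-mV^2H'',\label{exact}\\
&& Mm^2V&=P+\langle v,u_y\rangle,\label{mom}
\end{align}
where $P=-\int\phi_t\phi_x$ is the conserved momentum. Nothing has been truncated so far.

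The energy exceeds $M$ by $\frac12\int\phi_t^2+\frac12\langle u,Lu\rangle+\mathcal O(\|u\|_{H^1}^3)$, and $L\geq3$ on the range of $\Pi$. This gives the usual orbital stability \cite{HPW}. If the data are within $\mathcal O(\eps)$ of the static kink and $P=\mathcal O(\eps^2)$, then $a(t)$ is defined for all times and
\begin{equation}\label{apriori}
\|(u,v)\|\lesssim\eps,\qquad |V|\lesssim\eps^2 .
\end{equation}
Finally, we separate the shape mode from the radiation $w=(w_1,w_2)=P_c(u,v)$ by writing
\begin{equation}
(u,v)=2\re\big[z(t)e^{-i\omega t}(1,-i\omega)\big]\eta_s+w,\qquad c_s=2\re(ze^{-i\omega t}).
\end{equation}

\section{Effective model for the resonant kink}\label{effective}

Let $A=\eps^2$ and $T=\eps^2t$. We fix $Z_0\in\mathbb C$, $V_0\in\mathbb R$ and two smooth, compactly supported complex envelopes $f_\pm$, which describe waves moving to the right and to the left. The initial conditions are
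\begin{equation}\label{data}
(\phi,\phi_t)\big|_{t=0}=(H,-\eps^2V_0H')+2\re\Big[\eps Z_0(1,-i\omega)\eta_s+\eps^2(1,-2i\omega)\sum_\pm f_\pm\Big(\mp\frac{\eps^2x}{v_g}\Big)\eta_{\pm k}\Big]+r .
\end{equation}
The remainder $r=(r_1,r_2)$ is arbitrary, subject to $\|r\|\leq\eps\nu$ and $|\langle r_j,H'\rangle|\leq\eps^2\nu$ for some $\nu\in[0,1]$. The waves overlap with the discrete modes only at order $\eps^4$. Hence $a(0)=\mathcal O(\eps^2)$, $V(0)=\eps^2V_0+\mathcal O(\eps^2\nu+\eps^3)$, and (\ref{apriori}) holds.

We look for $z\approx\eps Z(T)$ and $a\approx X(T)$. In this section we substitute an approximate radiation field for $w$. The substitution is justified in Appendix \ref{appB}.

Let $G=6H\eta_s^2$ and $G_s=\langle G,\eta_s\rangle$. Projecting (\ref{exact}) onto $\eta_s$, and using $\int\eta_s^4=9/35$, we find
\begin{equation}\label{zeq}
\dot z=\frac{e^{i\omega t}}{2i\omega}\Big(G_sc_s^2+2c_s\langle G,w_1\rangle+\frac{18}{35}c_s^3\Big)+\mathcal O(\|w\|_-^2+\eps^4).
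\end{equation}
The first term is removed by the change of variable
\begin{equation}\label{ztilde}
\tilde z=z-\frac{G_s}{6}\Big(z^2e^{-i\omega t}-2|z|^2e^{i\omega t}-\frac13\bar z^2e^{3i\omega t}\Big).
\end{equation}
It leaves the size of the remainder unchanged, and generates cubic terms whose average over the fast phase is $\frac{5i}{9\omega}G_s^2|z|^2z$.

Near the kink, the radiation consists of the incident waves and the response to the source $-c_s^2P_cG$. In terms of the outgoing resolvent $R=(L-12-i0)^{-1}$, it is
\begin{equation}\label{local}
w_1^{\rm loc}=2\eps^2\re\Big[\Big(\sum_\pm f_\pm(T)e^{\pm ikX}\eta_{\pm k}-Z^2RP_cG\Big)e^{-2i\omega t}\Big]-2\eps^2|Z|^2L^{-1}P_cG .
\end{equation}
Inserting this into (\ref{zeq}) and averaging gives
\begin{equation}\label{Z}
Z'=(i\beta-\gamma)|Z|^2Z+g\big(f_+e^{ikX}-f_-e^{-ikX}\big)\bar Z,
\end{equation}
where
\begin{equation}\label{coefdef}
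\langle G,\eta_{\pm k}\rangle=\pm i\omega g,\qquad
\omega(\beta+i\gamma)=2\langle G,L^{-1}G\rangle+\langle G,RG\rangle-\frac{27}{35}.
\end{equation}
The projectors have disappeared because $\frac59G_s^2$ is exactly the contribution of $\eta_s$ to $\langle G,(2L^{-1}+R)G\rangle$. In Appendix \ref{appA} we obtain
\begin{equation}\label{coef}
g=\frac{6\pi}{\sinh(\sqrt2\pi)},\qquad \gamma=\frac{\omega g^2}{2k},\qquad
\beta=\sqrt3\Big(36\Sigma-\frac{15}2\Big),\qquad \Sigma=\sum_{n\geq1}\frac{n}{(n^2+2)^2}.
\end{equation}
Their values are $g\approx0.4435$, $\gamma\approx0.06022$ and $\beta\approx1.105$.

Let us now turn to the far field. With $\varrho=\gamma/g$, the function $RP_cG$ approaches $\pm\varrho\,\eta_{\pm k}$ as $y\to\pm\infty$. Take a smooth step $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Transporting the envelopes at the group velocity gives the wave $2\eps^2\re(Ue^{-2i\omega t})$, where $U=U_++U_-$ and
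\begin{equation}\label{U}
\begin{split}
U_\pm&=e^{\pm ikX(T)}\big[f_\pm(T_\pm)\mp\chi(\pm y)S_\pm(T_\pm)\big]\eta_{\pm k}(y),\qquad T_\pm=T\mp\eps^2y/v_g,\\
S_\pm(T)&=\varrho\,\chi(T/\eps)\,Z(T)^2e^{\mp ikX(T)} .
\end{split}
\end{equation}
The factor $\chi(T/\eps)$ smooths the fronts of the emitted waves. It involves $(Z,X)$ at slightly negative times, where we continue them as solutions of the effective equations.

The contribution of this wave to $\langle v,u_y\rangle$ is
\begin{align}
&-8\omega k\eps^4\int dy\,\Big[\big(\im (U_+e^{-2i\omega t})\big)^2-\big(\im (U_-e^{-2i\omega t})\big)^2\Big]+\mathcal O(\eps^3)\nonumber\\
&\qquad=\text{const}+4k^2\eps^2\int_0^TdT'\,\re\big(f_+\bar S_++f_-\bar S_-\big)+\mathcal O(\eps^3).\label{wavemom}
\end{align}
We have used $|S_+|=|S_-|$, and also $\int U_\pm^2dy=\mathcal O(1)$, which follows from one integration by parts. Momentum conservation (\ref{mom}) then yields
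\begin{equation}\label{X}
X''=3\sqrt6\,g\,\re\Big[\big(f_+e^{ikX}+f_-e^{-ikX}\big)\bar Z^2\Big].
\end{equation}
Equations (\ref{Z}) and (\ref{X}) form the effective model. Their solutions exist for all $T\geq0$, since $|Z|$ grows at most exponentially. Appendix \ref{appB} proves the following statement.

\begin{theorem}\label{th1}
Let $(Z,X)$ solve (\ref{Z}) and (\ref{X}) with $Z(0)=Z_0$, $X(0)=0$, $X'(0)=V_0$, and let $T_0>0$. There are $C,\eps_0>0$, depending only on $f_\pm,Z_0,V_0,T_0$, such that for $\eps<\eps_0$ and $0\leq t\leq T_0/\eps^2$ the solution of (\ref{field}) with data (\ref{data}) satisfies
\begin{equation}\label{estimate}
\Big|\frac z\eps-Z\Big|+|a-X|+\Big|\frac{\dot a}{\eps^2}-X'\Big|+\frac1\eps\Big\|w-2\eps^2\re\big[Ue^{-2i\omega t}(1,-2i\omega)\big]\Big\|\leq C(\nu+\sqrt\eps).
\end{equation}
\end{theorem}

The wave in the last term has norm of order $\eps$. The theorem therefore also determines the outgoing amplitudes, $f_+-S_+$ to the right and $f_-+S_-$ to the left.

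There are three checks with earlier results.
\begin{itemize}
\item For $f_\pm=0$, the inverse square of the amplitude $2\eps|Z|$ grows as $\gamma t/2\approx0.030\,t$, which is the law of \cite{MM}.
\item In the notation of \cite{BO}, our $\beta$ corresponds to $\zeta_R=10-48\Sigma\approx-0.851$. The value found there by numerical integration is $-0.8509$.
\item For a plane wave and a fixed kink, the linear part of (\ref{Z}) is the averaged Mathieu equation of \cite{NNQ}.
\end{itemize}
For an odd standing wave, $f_-=-f_+$ and $X=0$, Eq. (\ref{Z}) supplies the damping term that was missing in \cite{Rom2}.

\section{Recoil in a monochromatic wave}\label{recoil}

Consider a kink at rest in the plane wave $2A\re(\eta_qe^{-i\omega_qt})$, with $q>0$ and $\omega_q=2\omega+\delta A$, and give it an initial wobble $z(0)=\sqrt A\,Z_0\neq0$. By causality, cutting off the wave at $|x|\geq(T_0+1)/A$ does not change the field in $|x|\leq1/A$ for $t\leq T_0/A$. We define $a(t)$ through the truncated solution. Its data have the form (\ref{data}) with $\nu=\mathcal O(A)$, $V_0=0$, $f_-=0$, and $f_+=e^{-i\delta T}$ on $[0,T_0]$. It is thus enough to study the effective model with these envelopes.

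We introduce the constants
\begin{equation}
\mu=2g,\qquad\sigma=6\sqrt3,\qquad\kappa=\frac{2\beta}\sigma\in(0.2122,\,0.2131),\qquad b=(1-\kappa)\sigma,
\end{equation}
and the variables
\begin{equation}
Z^2=n\,e^{i(\theta+kX-\delta T)},\qquad D=kX'-\delta,\qquad K=D-\sigma n .
\end{equation}
Here $D$ is the detuning seen by the moving kink, and $|D|<\mu$ is the Mathieu band. The model becomes
\begin{equation}\label{polar}
n'=\mu n\cos\theta-2\gamma n^2,\qquad \theta'=-bn-K-\mu\sin\theta,\qquad K'=2\gamma\sigma n^2 .
\end{equation}
Notice that $b=\sigma-2\beta$. The Doppler shift caused by the recoil is almost five times larger than the anharmonic shift, and it reverses the sign of the non-linear detuning.

The behaviour of (\ref{polar}) is controlled by two functions. The first is $h=\frac12bn^2+(K+\mu\sin\theta)n$, for which
\begin{equation}\label{h}
h'=-2\gamma nh+\gamma(2\sigma-b)n^3,\qquad \theta'=-\frac hn-\frac{bn}2 .
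\end{equation}
The second is $\Lambda\geq0$, defined with $\xi=K-\mu+bn$ by
\begin{equation}
\Lambda^2=(\mu-K)^2+2bh=\xi^2+2b\mu n(1+\sin\theta).
\end{equation}
Direct differentiation gives
\begin{equation}
\tfrac12(\Lambda^2)'=K'\big[\kappa\xi-(1-\kappa)\mu(1+\sin\theta)\big]\leq\kappa K'\Lambda ,
\end{equation}
so $\Lambda-\kappa K$ never increases. Since $(1-\kappa)D=\mu+\xi-\kappa K$ and $\xi\leq\Lambda$, we obtain
\begin{equation}\label{sandwich}
K(T_1)\leq K(T)\leq D(T)\leq\frac{\mu+\Lambda(T_1)-\kappa K(T_1)}{1-\kappa}\qquad(T\geq T_1).
\end{equation}
Therefore $K$ and $n$ are bounded and $\int n^2dT<\infty$. As $n'$ is bounded, $n\to0$, and $D$ and $K$ have a common limit $K_\infty$.

Suppose first that $|\delta|>\mu$. As long as $n$ and $K+\delta$ are small, $|h|$ is comparable to $n$, and (\ref{h}) gives $|h|'\leq-cK'$ with $c>0$. For small $Z_0$, both $n$ and $K+\delta$ then remain $\mathcal O(|Z_0|^2)$ for all times.

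Suppose now that $|\delta|<\mu$, and put $\Delta=\mu+\delta$ and $\theta_+=\arcsin(\delta/\mu)$. The equilibrium $(n,\theta,K)=(0,\theta_+,-\delta)$ has eigenvalues $0$ and $\pm\lambda_0$, with $\lambda_0=\sqrt{\mu^2-\delta^2}$. Its unstable manifold contains a single orbit with $n>0$. Let $V_*(T)$ be the velocity $X'$ on this orbit. Letting $T_1\to-\infty$ in (\ref{sandwich}) gives
\begin{equation}\label{upper}
\sigma n\leq kV_*\leq\frac{2\Delta}{1-\kappa}<2.55\,\Delta .
\end{equation}

For the lower bounds, note that $h\exp(2\gamma\int_{-\infty}^Tn)$ increases from zero, by (\ref{h}). Thus $h>0$. Since $h\to0$ at late times, we must have $\int n\,dT=\infty$, and then $\theta'\leq-bn/2$ shows that $\theta$ decreases to $-\infty$. Each time that $\sin\theta=-1$, the inequality $h>0$ reads
\begin{equation}\label{cross}
bn>2(\mu-K).
\end{equation}
The late crossings give $K_\infty\geq\mu$, that is, $kV_*(\infty)\geq\Delta$.

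The first crossing gives a bound on the peak velocity. By (\ref{upper}),
\[
|dK/d\theta|\leq4\gamma\sigma n/b\leq8\gamma\sigma\Delta/b^2<0.075\,\Delta .
\]
At $\theta=-\pi/2$ we therefore have $K+\delta<0.075\,\Delta(\theta_++\pi/2)$, and (\ref{cross}) implies
\begin{equation}
kV_*>\frac{2\Delta-(1+\kappa)(K+\delta)}{1-\kappa}>2.17\,\Delta .
\end{equation}
For $\delta=0$ the last constant improves to $2.35$.

It remains to see that small seeds follow this orbit. Let $Z_0=se^{i\vartheta}$ with $s\to0$ and $2\vartheta\not\equiv\pi-\theta_+\pmod{2\pi}$. On the invariant circle $n=0$, $K=-\delta$, the angle tends to $\theta_+$. By continuity, the solution enters a small box $n\leq n_1$, $|\theta-\theta_+|\leq\theta_1$, with $n_1\ll\theta_1\ll1$. In this box $n'\geq\lambda_0n/2$ and $K+\delta=\mathcal O(n^2)+o(1)$, and the flow points inwards on the faces $\theta=\theta_+\pm\theta_1$. Hence the solution reaches $n=n_1$ at a time $T_s\to\infty$.

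After shifting time by $T_s$, any limit of these solutions approaches the equilibrium exponentially as $T\to-\infty$. It is therefore the unstable orbit, normalised by $n(0)=n_1$. The convergence of the velocity is uniform at early times by the bounds in the box. It is uniform at late times by (\ref{sandwich}), because on the unstable orbit $\Lambda\to K_\infty-\mu$ and both ends of (\ref{sandwich}) tend to $K_\infty$. We have proved the following result.

\begin{theorem}\label{th2}
Let $f_+=e^{-i\delta T}$, $f_-=0$ and $X(0)=X'(0)=0$. For every $Z_0$, the amplitude $Z$ tends to zero and the velocity $X'$ has a finite limit. Moreover, for $Z_0=se^{i\vartheta}$ and $s\to0$:
\begin{enumerate}
\item If $|\delta|>\mu$, then $\sup|X'|=\mathcal O(s^2)$.
\item If $|\delta|<\mu$ and $2\vartheta\not\equiv\pi-\theta_+\pmod{2\pi}$, there are times $T_s$ such that $\sup_{T\geq0}|X'(T)-V_*(T-T_s)|\to0$. The profile $V_*$ depends only on $\delta$, and
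\begin{equation}
1\leq\frac{kV_*(\infty)}{\mu+\delta}<2.55,\qquad 2.17<\frac{k\sup V_*}{\mu+\delta}<2.55 .
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{th1} transfers this to the field theory: for fixed $s$ and any $T_0$, we have $\dot a=AX'(At)+\mathcal O(A^{5/4})$ up to $t=T_0/A$. At exact resonance $\mu/k\approx0.3136$. Taking $A\to0$, then $T_0\to\infty$ and then $s\to0$, the peak and final velocities of the kink obey
\begin{equation}
0.73\,A<v_{\rm peak}<0.80\,A,\qquad 0.31\,A<v_{\rm final}<0.80\,A .
\end{equation}
In the same limit, (\ref{upper}) keeps the amplitude of $c_s$ below $0.94\sqrt A$.

The interpretation is that the kink absorbs momentum until the red shift takes the wave out of the Mathieu band. Afterwards the wobble dies out and the kink is transparent again. Over the same time, the negative radiation pressure \cite{FLR} would produce a velocity of order $A^3$ only.

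\section{Total reflection of a chirped wave}\label{mirror}

The recoil can be compensated by increasing the frequency of the wave linearly in time. The transmitted amplitude vanishes when $f_+=S_+$, that is, when $f_+e^{ikX}=\varrho Z^2$. Since $g\varrho=\gamma$, the pumping then cancels the damping in (\ref{Z}). For $|f_+|=1$ and $f_-=0$, Eq. (\ref{X}) gives $X''=3\sqrt6\,g/\varrho=24$. We find the exact solution
\begin{equation}
Z=\varrho^{-1/2}e^{i\beta T/\varrho},\qquad X=12\,T^2,\qquad f_+=\exp\big(2i\beta T/\varrho-12ikT^2\big),
\end{equation}
with $|S_-|=1$. Cutting off $f_+$ outside a neighbourhood of $[0,T_0]$, Theorem \ref{th1} applies. As $A\to0$, the fraction of the energy arriving during $[0,T_0/A]$ that is reflected tends to one, although the linearised kink is reflectionless. The velocity is $\dot a=24A^2t+\mathcal O(A^{5/4})$, that of a perfect mirror of mass $M$.

\section{Summary and Conclusions}\label{conclusions}

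We have reduced the resonant interaction between radiation, shape mode and translation to the two equations (\ref{Z}) and (\ref{X}), and we have bounded the error with respect to the field theory. The model shows that the Mathieu instability of \cite{Rom2,NNQ} is transient in a travelling wave. It ends when the kink has acquired a velocity linear in the wave amplitude. It also confirms the re-emission mechanism proposed in \cite{FLR}, which can be strong enough to reflect the whole wave.

Our estimates hold for $t\leq T_0/A$, with $T_0$ arbitrary but fixed, and the constant in (\ref{estimate}) is not explicit. In particular, a kink with $Z_0=0$ is not triggered within this time. The excitation of order $A^2$ computed in \cite{NNQ} suggests that it follows the same profile $V_*$ after a delay of order $A^{-1}\log(1/A)$, but we have not proved this. The later competition with the negative radiation pressure also remains open.

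\appendix

\section{Evaluation of the coefficients}\label{appA}

Let $L_0=-\partial^2+4$ and $\mathcal D=(\partial+H)(\partial+2H)=\partial^2+3H\partial+2$. This Darboux operator satisfies
\begin{equation}\label{darboux}
\mathcal DL=L_0\mathcal D,\qquad \mathcal DH'=\mathcal D\eta_s=0,\qquad \mathcal D^*e^{iqy}=\sqrt{(q^2+1)(q^2+4)}\,\eta_q .
\end{equation}
The function $j=HH'$ obeys $Lj=6HH'^2$, $L(yH')=4j$ and $\mathcal Dj=\frac34(H'^2)'$. Hence
\begin{equation}\label{Gj}
G=9j-\tfrac32Lj=-9j-\tfrac32(L-12)j .
\end{equation}
From $\int\sech^4y\,e^{iqy}dy=\pi q(q^2+4)/(6\sinh(\pi q/2))$ we get
\begin{equation}
\langle j,\eta_q\rangle=-\frac{i\pi q^2}{8\sinh(\pi q/2)}\sqrt{\frac{q^2+4}{q^2+1}} .
\end{equation}
Then $\langle G,\eta_k\rangle=-9\langle j,\eta_k\rangle$ gives $g$, in agreement with the overlap in \cite{NNQ}. The kernel of $R$ is $\frac i{2k}\eta_k(y_>)\eta_{-k}(y_<)$. It gives $\im\langle G,RG\rangle=\omega^2g^2/2k$, and so $\gamma$. It also gives the asymptotic form of $RP_cG$ used in Sec. \ref{effective}.

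For $\beta$, Eq. (\ref{Gj}) implies $L^{-1}G=\frac94yH'-\frac32j$. Elementary integrals give $\langle G,yH'\rangle=\frac75$, $\langle G,j\rangle=\frac{36}{35}$ and $\langle j,Lj\rangle=\frac{32}{35}$. Therefore
\begin{equation}
\langle G,L^{-1}G\rangle=\frac{45}{28},\qquad\langle G,RG\rangle=81\langle j,Rj\rangle+\frac{72}{35}.
\end{equation}
Since $\langle j,\eta_s\rangle^2=3\pi^2/128$, the spectral decomposition reads
\begin{equation}\label{jRj}
\langle j,Rj\rangle=-\frac{\pi^2}{384}+\frac\pi{128}\int_{\mathbb R}\frac{q^2\,dq}{\sinh^2(\pi q/2)}\Big(1+\frac{1/3}{q^2+1}+\frac{32/3}{q^2-8-i0}\Big).
\end{equation}
Binet's integral for the trigamma function $\psi'(\zeta)=\sum_{n\geq0}(n+\zeta)^{-2}$ becomes, after an integration by parts,
\begin{equation}
\int_{\mathbb R}\frac{q^2\,dq}{(q^2+4\zeta^2)\sinh^2(\pi q/2)}=\frac4\pi\Big(\zeta\psi'(\zeta)-1-\frac1{2\zeta}\Big),\qquad\re\zeta>0 .
\end{equation}
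At $\zeta=1/2$ this equals $\pi-8/\pi$. As $\zeta\to-i\sqrt2$, its real part tends to $\frac4\pi(4\Sigma-1)$. The first integral in (\ref{jRj}) is $8/(3\pi)$. The terms in $\pi^2$ cancel, leaving $\re\langle j,Rj\rangle=(4\Sigma-1)/3$. Thus $\omega\beta=108\Sigma-45/2$, as stated in (\ref{coef}).

The first eight terms of $\Sigma$ add up to $0.219347$. By convexity of the summand, the tail lies between $\frac1{166}+\frac{9}{2\cdot83^2}$ and $\frac{2}{297}$. Hence $0.22602<\Sigma<0.22609$, which gives the interval quoted for $\kappa=12\Sigma-5/2$.

\section{Proof of the error estimate}\label{appB}

We use three known tools: Shatah's normal form \cite{Shatah}, the Darboux transformation as employed in kink stability \cite{KM}, and Kato's smoothing argument \cite{Kato}. The threshold resonance weakens the smoothing by a factor $\ell^{1/4}$ on a time interval of length $\ell$. We will see that this loss is affordable up to $\ell\sim\eps^{-2}$, and that it does not affect the coupling to the shape mode, because $G$ is odd.

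We write $\LL f=(f_2,-Lf_1)$ and $\LL_0f=(f_2,-L_0f_1)$. For pairs, $\mathcal O(\cdot)$ and $\mathcal O_+(\cdot)$ refer to the norms $\|\cdot\|$ and $\|\cdot\|_+$. We may assume that $r$ is smooth and compactly supported, since the bounds pass to limits in the energy norm.

\subsection{The approximate radiation field}

The function $\Phi=RP_cG-\varrho[\chi(y)\eta_k-\chi(-y)\eta_{-k}]$ and its derivatives are $\mathcal O(e^{-|y|})$. With $V^0=\eps^2X'$ and $c^0=2\eps\re(Ze^{-i\omega t})$, define
\begin{equation}
w_1^0=2\eps^2\re\big[(U-Z^2\Phi)e^{-2i\omega t}\big]-2\eps^2|Z|^2L^{-1}P_cG,\qquad w_2^0=(\partial_t-V^0\partial_y)w_1^0 .
\end{equation}
Both $w^0$ and $\partial_yw^0$ are $\mathcal O(\eps)$ in norm and $\mathcal O(\eps^2)$ pointwise. Moreover, $w^0$ differs from the wave in (\ref{estimate}) by $\mathcal O(\eps^2)$ in norm, so $\langle w_2^0,\partial_yw_1^0\rangle$ is given by (\ref{wavemom}).

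Each of the four terms of $U$ has the form $E(T,Y)\varphi(y)$, with $Y=\eps^2y$ and $\varphi=\eta_{\pm k}$ or $\chi(\pm y)\eta_{\pm k}$. It is supported on a length $\mathcal O(\eps^{-2})$, and its envelope satisfies
\begin{equation}\label{transport}
E_T\mp ikX'E\pm v_gE_Y=0 .
\end{equation}
The derivatives of $E$ are bounded except on the fronts, where those of order $l$ are $\mathcal O(\eps^{-l})$. The fronts have length $\mathcal O(1/\eps)$ and lie in $|y|\geq v_g/\eps$. Thus $E(T,Y)-E(T,0)=\mathcal O(\eps^2(1+y^2))$, and
\begin{equation}\label{w0loc}
|w_1^0-w_1^{\rm loc}|\lesssim\eps^4(1+y^2).
\end{equation}

Applying $(\partial_t-V^0\partial_y)^2+L$ to $E\varphi e^{-2i\omega t}$ gives $e^{-2i\omega t}$ times
\begin{equation}
E(L-12)\varphi-2\eps^2\big[2i\omega(E_T\varphi-X'E\varphi')+E_Y\varphi'\big]+\eps^4\mathcal R ,
\end{equation}
where $\mathcal R$ contains at most two derivatives of $E$. Hence $\|\eps^4\mathcal R\|_{L^2}\lesssim\eps^{3/2}$. By (\ref{transport}), the bracket is proportional to $\varphi'\mp ik\varphi$, which decays exponentially, so it is $\mathcal O(1)$ in $L^2$. In the first term we may set $Y=0$ at a cost $\mathcal O(\eps^2)$. Adding the localised terms of $w_1^0$, we obtain
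\begin{equation}\label{w0eq}
\partial_tw^0=(\LL+V^0\partial_y)w^0-\big(0,(c^0)^2P_cG\big)+\mathcal O(\eps^{7/2}).
\end{equation}
At $t=0$ the emitted waves occupy a length $\mathcal O(1/\eps)$. Therefore
\begin{equation}\label{initial}
\|w(0)-w^0(0)\|+|z(0)-\eps Z_0|\lesssim d,\qquad d=\eps(\nu+\sqrt\eps).
\end{equation}

\subsection{Removal of the quadratic term}

Applying $P_c$ to (\ref{exact}) and using (\ref{apriori}),
\begin{equation}\label{weq}
\partial_tw=(\LL+V\partial_y)w-\big(0,\,c_s^2P_cG+6Hw_1^2+2w_1^3\big)+\mathcal O_+(\eps\|w\|_-+\eps^3).
\end{equation}
Write $w_j=\int dq\,e^{iqy}\hat w_j(q)$ and $Q=q^2+qq'+q'^2+3$. We define a symmetric bilinear map $B=(B_1,B_2)$ by
\begin{align}
B_1(w,w)&=\iint dq\,dq'\,e^{i(q+q')y}\,\frac{(2-qq')\hat w_1(q)\hat w_1(q')+\hat w_2(q)\hat w_2(q')}{8Q},\\
B_2(w,w)&=-\iint dq\,dq'\,e^{i(q+q')y}\,\frac{2+q(q+q')}{4Q}\,\hat w_1(q)\hat w_2(q').
\end{align}
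Comparing symmetrised symbols, one checks that
\begin{equation}\label{homol}
2B(\LL_0w,w)=\LL_0B(w,w)+(0,w_1^2).
\end{equation}

Once the Sobolev weights of the inputs and of the output are included, each symbol is $\mathcal O(Q^{-1/2})$. It is then bounded by a square-integrable function of $q$ alone, and Young's inequality gives the first of the bounds
\begin{equation}\label{Bbound}
\|B(f,f')\|\lesssim\|f\|\,\|f'\|,\qquad\|B(f,f')\|_\pm\lesssim\|f\|_\pm\|f'\| .
\end{equation}
A weight $e^{\pm y/4}$ shifts the wave number of $f$ by $\pm i/4$. This lowers $\re Q$ by only $1/16$, so the same bound holds with these weights. The estimate in $\|\cdot\|_+$ follows by adding the two cases. The one in $\|\cdot\|_-$ follows by splitting $f=\chi f+(1-\chi)f$.

Equation (\ref{weq}) has the form $\partial_tw=(\LL_0+V\partial_y)w+J$, with $J=\mathcal O(\eps\|w_1\|_\infty)+\mathcal O_+(\|w\|_-+\eps^2)$. Since $B$ commutes with translations, (\ref{homol}) gives, for $B=B(w,w)$,
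\begin{equation}
(\partial_t-\LL-V\partial_y)(HB)=(0,Hw_1^2)+2HB(J,w)-VH'B-\big(0,\,2H'\partial_yB_1+4HH'B_1\big).
\end{equation}
By (\ref{Bbound}), the variable $\tilde w=w+6HB$ satisfies
\begin{equation}\label{wteq}
\partial_t\tilde w=(\LL+V\partial_y)\tilde w-(0,c_s^2P_cG)+\mathcal O(\eps^2\|w_1\|_\infty)+\mathcal O_+(\eps\|w\|_-+\eps^3).
\end{equation}

\subsection{Reduction to the free equation}

Let $\mathcal W=(1-\partial^2)^{-1}\mathcal D$ and $\mathcal V=\mathcal D^*L_0^{-1}$. These operators have order zero and preserve parity. Their kernels decay at least like $e^{-|y-y'|}$, so they are bounded in our three norms. From (\ref{darboux}) and the completeness of the modes,
\begin{equation}
\mathcal WL=L_0\mathcal W,\qquad\mathcal WP_c=\mathcal W,\qquad\mathcal V\mathcal W=P_c .
\end{equation}
The commutator $[\mathcal W,\partial]=-3(1-\partial^2)^{-1}H'\partial$ is bounded from $\|\cdot\|$ to $\|\cdot\|_+$.

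We measure the error by
\begin{equation}
\Psi=\mathcal W(\tilde w-w^0),\qquad\mathcal E=\|\Psi\|+|z-\eps Z| .
\end{equation}
By (\ref{apriori}) and (\ref{initial}), $\mathcal E\lesssim\eps$ and $\mathcal E(0)\lesssim d$. Since $w=\mathcal V\Psi+P_cw^0-6P_c(HB)$, we have
\begin{equation}\label{back}
\|w-w^0\|+\|w_1\|_\infty\lesssim\|\Psi\|+\eps^2,\qquad\|w\|_-\lesssim\|\Psi\|_-+\eps^2 .
\end{equation}
The functions $\mathcal WG$ and $\mathcal V^*G$ are odd and decay exponentially, so their antiderivatives decay exponentially too. We call the first antiderivative $\Gamma$. Integrating by parts with the second one, and using (\ref{w0loc}) and (\ref{Bbound}),
\begin{equation}\label{Gw}
|\langle G,w_1-w_1^{\rm loc}\rangle|\lesssim\|\sech(y/4)\,\partial_y\Psi_1\|_{L^2}+\eps\|w\|_-+\eps^4 .
\end{equation}

The velocity is fixed by the momentum. From (\ref{mom}) and (\ref{back}),
\[
MV=P+\langle w_2^0,\partial_yw_1^0\rangle+\mathcal O(\eps\|\Psi\|+\eps^3).
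\]
We subtract the same relation at $t=0$ and use (\ref{wavemom}) and (\ref{X}). The result is
\begin{equation}\label{Verr}
|V-V^0|\lesssim\eps(\mathcal E+d).
\end{equation}
Subtracting (\ref{w0eq}) from (\ref{wteq}) and applying $\mathcal W$, we arrive at
\begin{equation}\label{Psi}
\partial_t\Psi=(\LL_0+V\partial_y)\Psi+F+F^{\rm loc}+(0,\partial_y\Theta),
\end{equation}
where
\begin{equation}\label{sources}
\|F\|\lesssim\eps^2(\mathcal E+d),\qquad\|F^{\rm loc}\|_+\lesssim\eps\|\Psi\|_-+\eps^3,\qquad\Theta=\big((c^0)^2-c_s^2\big)\Gamma .
\end{equation}
The term $(V-V^0)\mathcal W\partial_yw^0$ has been included in $F$, and the commutator in $F^{\rm loc}$.

\subsection{A linear estimate}

Let $I=[t_0,t_0+\ell]$ with $1\leq\ell\leq\eps^{-2}$, and put
\begin{equation}
\mathcal N=\sup_I\|\Psi\|+\ell^{-1/4}\Big(\int_I\|\Psi\|_-^2\Big)^{1/2}+\|\sech(y/4)\,\partial_y\Psi_1\|_{L^2(I\times\mathbb R)} .
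\end{equation}
We claim that any solution of (\ref{Psi}) obeys
\begin{equation}\label{linear}
\mathcal N\lesssim\|\Psi(t_0)\|+\int_I\|F\|+\ell^{1/4}\Big(\int_I\|F^{\rm loc}\|_+^2\Big)^{1/2}+\|\cosh(y/4)\,\Theta\|_{L^2(I;H^1)} .
\end{equation}
The translation $y\to y+a(t)-a(t_0)$ removes the transport term. It is bounded by (\ref{apriori}), so it changes the weights only by bounded factors. We may therefore set $V=0$.

\emph{Free waves.} For a free solution, each of $\Psi_1$, $\partial_y\Psi_1$ and $\Psi_2$ is a sum of two integrals $\int dq\,e^{i(qy\pm\omega_qt)}\mathfrak m(q)\alpha(q)$, with $\|\alpha\|_{L^2}\lesssim\|\Psi(t_0)\|$ and $|\mathfrak m|\lesssim1$. At fixed $y$, Plancherel's theorem in $t$ bounds the squared $L^2(dt)$ norm by
\[
C\int dq\,|\mathfrak m\alpha|^2\,\frac{\omega_q}{|q|}.
\]
There is no loss if $|\mathfrak m|\lesssim|q|/\omega_q$, which is the case for $\partial_y\Psi_1$ and for $(1+\partial_y)^{-1}\partial_y\Psi_2$. In general we use this bound for $|q|\geq\ell^{-1/2}$ and the Cauchy--Schwarz inequality for $|q|\leq\ell^{-1/2}$. Both pieces are $\lesssim\ell^{1/4}\|\alpha\|_{L^2}$ in $L^2(I)$. Integration against the weight proves (\ref{linear}) without sources. The source $F$ then follows from Duhamel's formula and Minkowski's inequality.

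\emph{Energy produced by the localised sources.} The free flow is unitary for the energy scalar product. Pairing Duhamel's formula with a free solution $\tilde\Psi$ of unit energy, the preceding bounds control $\sup\|\Psi\|$ as in (\ref{linear}). For the last source we use
\[
\langle\partial\Theta,\tilde\Psi_2\rangle=-\langle(1-\partial)\Theta,(1+\partial)^{-1}\partial\tilde\Psi_2\rangle .
\]

\emph{Local response to the localised sources.} Let $J$ be either source, extended by zero outside $I$, and take zero initial data. We Fourier transform in $t-t_0$ at frequencies $\lambda$ with $\im\lambda=1/\ell$. The corresponding exponential weight is comparable to one on $I$. With $R_0=(L_0-\lambda^2)^{-1}$,
\begin{equation}
\hat\Psi_1=R_0(\hat J_2-i\lambda\hat J_1),\qquad\hat\Psi_2=-i\lambda R_0\hat J_2-4R_0\hat J_1+\partial R_0\,\partial\hat J_1 .
\end{equation}
The kernel of $R_0$ is $ie^{iq|y-y'|}/2q$, with $q^2=\lambda^2-4$ and $\im q>0$. As maps from $L^1$ to $L^\infty$, the operator $\partial R_0$ has norm at most $1/2$, while $(1+|\lambda|)R_0$ has norm $\lesssim\ell^{1/2}$. The latter improves to $\lesssim1$ when $|\lambda|\geq3$.

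For $J=F^{\rm loc}$ it follows that $\|\hat\Psi\|_-\lesssim\ell^{1/2}\|\hat J\|_+$ and $\|\partial\hat\Psi_1\|_\infty\lesssim\|\hat J\|_+$. In the term $\lambda\partial R_0\hat J_1$ we let the derivative act on the kernel if $|\lambda|\leq3$, and on $\hat J_1$ otherwise. For $J=(0,\partial\Theta)$, the same choice bounds $\hat\Psi_1$, $\partial\hat\Psi_1$ and $\hat\Psi_2$ in $L^\infty$ by $C(\|\hat\Theta\|_{L^1}+\|\partial\hat\Theta\|_{L^1})$. Plancherel's theorem completes the proof of (\ref{linear}).

\subsection{End of the proof}

Take $\ell=\tau/\eps^2$, with $\tau\leq1$ to be fixed independently of $\eps$, and let $\mathcal E_I=\sup_I\mathcal E$. We have $\eps\ell^{1/2}=\sqrt\tau$, $\eps^3\ell^{3/4}\leq d$ and $|c_s^2-(c^0)^2|\lesssim\eps\mathcal E$. Inserting (\ref{sources}) into (\ref{linear}) gives
\begin{equation}\label{close1}
\mathcal N\lesssim\mathcal E(t_0)+d+\sqrt\tau\,(\mathcal N+\mathcal E_I).
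\end{equation}
Since $\mathcal E_I\lesssim\eps$, this already shows that $\mathcal N\lesssim\eps$ for small $\tau$.

We now return to (\ref{zeq}) and (\ref{ztilde}). In the equation for $\tilde z$ we replace $w_1$ by $w_1^{\rm loc}$, and then $z$ by $\eps Z$. By (\ref{back}) and (\ref{Gw}), the total remainder is
\[
\lesssim\eps^2\mathcal E+\eps\|\sech(y/4)\,\partial_y\Psi_1\|_{L^2}+\|\Psi\|_-^2+\eps^4 .
\]
What is left is $\eps^3$ times a trigonometric polynomial in $\omega t$, with smooth coefficients depending on $T$. Its mean is $Z'$, by (\ref{Z}). The other harmonics integrate to $\mathcal O(\eps^3)$, and $\tilde z-z=\mathcal O(\eps^2)$. Hence
\begin{equation}\label{close2}
\sup_I|z-\eps Z|\lesssim\mathcal E(t_0)+\eps^2+\tau\mathcal E_I+\sqrt\tau\,\mathcal N+\ell^{1/2}\mathcal N^2 .
\end{equation}
The last term is $\lesssim\sqrt\tau\,\mathcal N$, because $\mathcal N\lesssim\eps$.

The constants in (\ref{close1}) and (\ref{close2}) do not depend on $\tau$, $\eps$ or $t_0$. Choosing $\tau$ small, with $T_0/\tau$ an integer, we get $\mathcal E_I\leq C(\mathcal E(t_0)+d)$. After $T_0/\tau$ steps, $\mathcal E\lesssim d$ on $[0,T_0/\eps^2]$. This bounds the first term of (\ref{estimate}). The last term follows from (\ref{back}), the velocity from (\ref{Verr}), and the position by integrating (\ref{Verr}). Theorem \ref{th1} is proved.

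\end{document}
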